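\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\B}{{\mathbf B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qq}{\mathbin{\sim_{\scriptscriptstyle{\QQ}}}}
\newcommand{\qW}{\operatorname{q}_{\mathrm{W}}}
\newcommand{\qQ}{\operatorname{q}_{\QQ}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

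\title[Derivations and rationality of $\QQ$-Fano threefolds]
{Derivations and rationality of $\QQ$-Fano threefolds of large Fano index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Prokhorov's theorem on the rationality of
$\QQ$-Fano threefolds of Fano index at least $8$, using one derivation of a
graded ring in place of Sarkisov links.
\end{abstract}
\maketitle

\section{Introduction}
By a \emph{$\QQ$-Fano threefold} we mean a $\QQ$-factorial terminal projective
threefold $X$ of Picard number one with $-K_X$ ample. These are the
three-dimensional Mori fiber spaces over a point. They have not been
classified, but their Hilbert series belong to a finite computable list
\cite{Kaw92}, \cite{Suz04}, \cite{BS07}. The list becomes short when the
\emph{Fano index} $\qQ(X)$ is large. Here $\qQ(X)$ is the largest integer
dividing $-K_X$ in the group of Weil divisors modulo $\QQ$-linear equivalence.
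Our subject is the following result.

\begin{theorem}[Prokhorov \cite{Pro22}]\label{theorem:main}
Every $\QQ$-Fano threefold $X$ with $\qQ(X)\ge 8$ is rational.
\end{theorem}

The bound cannot be lowered, because a very general hypersurface
$X_{14}\subset\PP(2,3,4,5,7)$ has index $7$ and is not stably rational
\cite{Oka19}.

The proof in \cite{Pro22} starts from the list of numerical candidates,
constructs Sarkisov links, and examines their possible outcomes one by one.
A link can end at a threefold of smaller index, possibly with torsion in its
class group. So that proof also needs the classification theorems of
\cite{Pro10}, \cite{Pro13}, \cite{Pro16}, the description of divisorial
contractions by Kawamata and Kawakita, and further computer searches. Later
work identifies the threefolds of index $13$ \cite{Pro22b} and builds on
Theorem~\ref{theorem:main} to treat smaller indices \cite{Pro24}. We know of
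no other proof of the full statement.

We keep only the initial numerical list for indices $\ge 8$
(Theorem~\ref{theorem:list}), and we never leave $X$. Let $A$ be the ample
generator of the class group and write $-K_X\sim qA$. Three algebraically
independent elements $x,y,z$ of degrees $a,b,c$ in the ring
$\bigoplus_n H^0(X,nA)$ define a Jacobian derivation of this ring, of degree
$a+b+c-q$. If the degree is negative, the derivation is locally nilpotent. If
it is zero, the derivation is a vector field on $X$. Either way $X$ is ruled,
and hence rational. The first three generators of the ring satisfy
$a+b+c\le q$ for all numerical candidates but one. For that one the degree is
$1$, and an estimate at a singular point shows that the derivation is still
locally nilpotent.

The tools are classical. Jacobian derivations and slices are treated in
\cite{Fre17}. Derivations of negative degree on section rings appear in Wahl's
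characterization of projective space \cite{Wah83}. The passage from a
homogeneous locally nilpotent derivation to a ruling is the birational form of
the cylinder construction of Kishimoto, Prokhorov and Zaidenberg \cite{KPZ13}.
What appears to be new is the use of these tools for
Theorem~\ref{theorem:main}, together with the recurrence argument in
Lemma~\ref{lemma:torsion} and the eigenvalue argument in
Lemma~\ref{lemma:exception}.

Section~\ref{sect:prel} collects the quoted results.
Section~\ref{sect:torsion} shows that the class group is cyclic, and
Section~\ref{sect:constr} gives the rationality criterion. The criterion is
applied in Sections~\ref{sect:9} and~\ref{sect:8}.

\section{Preliminaries}\label{sect:prel}
The ground field is $\CC$, and $X$ always denotes a $\QQ$-Fano threefold.

\subsection{Notation}
\begin{itemize}
\item $\Cl(X)$ is the group of Weil divisor classes, which is finitely
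generated of rank one;
\item $q:=\qQ(X)$, and $A$ is a Weil divisor with $-K_X\qq qA$;
\item $\qW(X)\le q$ is the largest integer dividing $-K_X$ in $\Cl(X)$;
\item $h_n:=\dim H^0(X,nA)$;
\item $\B$ is Reid's basket of $X$. It consists of points $Q$ of types
$\frac1r(1,-1,\beta)$ with $\gcd(\beta,r)=1$, and we record only their indices
$r=r_Q$.
\end{itemize}

\subsection{Riemann--Roch}
Near a terminal point, every $\QQ$-Cartier Weil divisor $D$ is equivalent to a
multiple $iK_X$ \cite[\S5]{Kaw88}. Thus each $Q\in\B$ gives a homomorphism
$i_Q\colon\Cl(X)\to\ZZ/r_Q\ZZ$ with $i_Q(K_X)=1$. Let a bar denote the least
non-negative residue modulo $r$. By \cite[\S10]{Rei87},
\begin{gather}
\chi(D)=1+\frac{D(D-K_X)(2D-K_X)}{12}+\frac{D\cdot c_2}{12}
+\sum_{Q\in\B}c_Q\bigl(i_Q(D)\bigr),\label{eq:RR}\\
-K_X\cdot c_2=24-\sum_{Q\in\B}\Bigl(r-\frac1r\Bigr),\label{eq:c2}
\end{gather}
where $c_Q$ is the $r$-periodic function
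\[
c_Q(i)=-i\,\frac{r^2-1}{12r}
+\sum_{j=0}^{i-1}\frac{\overline{\beta j}\,(r-\overline{\beta j})}{2r}.
\]
Taking the difference of two values of \eqref{eq:RR} gives
\begin{equation}\label{eq:diff}
\chi(D)-\chi(D+K_X)=2-\frac{K_X\cdot D^2}{2}
-\sum_{Q\in\B}
\frac{\overline{\beta i_Q(D)}\,\bigl(r-\overline{\beta i_Q(D)}\bigr)}{2r}.
\end{equation}
If $D\qq nA$ with $n>-q$, then $\chi(D)=\dim H^0(X,D)$ by Kawamata--Viehweg
vanishing. In particular,
\begin{equation}\label{eq:vanishing}
\chi(D)=0\qquad\text{if $D\qq nA$, $\ -q<n\le0$, and $D\not\sim0$.}
\end{equation}

The next statement is the only computer-assisted result that we use, and it is
also an input of \cite{Pro22}. It comes from testing baskets against
Riemann--Roch, vanishing, and known bounds for the degree
(cf.\ \cite{Suz04}, \cite{BS07}). We do not need to know which of the
candidates exist.

\begin{theorem}[{\cite[Lemma~3.5, Proposition~3.6]{Pro10}}]
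\label{theorem:list}
\leavevmode
\begin{enumerate}
\item[(i)]
If $\qW(X)=8$, then $\Cl(X)$ has no torsion and $\B$ is one of
\begin{gather*}
(11),\quad(3,7),\quad(3,9),\quad(5,7),\quad(7,11),\quad(7,13),\\
(3,3,5),\quad(3,5,11),\quad(3,3,5,9).
\end{gather*}
\item[(ii)]
If $q\ge9$, then $\Cl(X)$ has no torsion, and $q$, $\B$, $h_1,\dots,h_5$ are
given by a row of the following table.
\end{enumerate}
\end{theorem}
\[
\begin{array}{|c|l|ccccc||c|}
\hline
q&\B&h_1&h_2&h_3&h_4&h_5&(a,b,c)\\
\hline
9&(2,4,5)&1&2&3&5&7&(1,2,3)\\
9&(2,2,2,5,7)&0&1&1&2&2&(2,3,4)\\
10&(7,11)&0&1&2&2&4&(2,3,3)\\
11&(2,3,5)&1&2&3&4&6&(1,2,3)\\
11&(2,5,7)&1&1&1&2&3&(1,4,5)\\
11&(2,2,3,4,7)&0&1&1&2&2&(2,3,4)\\
13&(3,4,5)&1&1&2&3&4&(1,3,4)\\
13&(2,3,3,5,7)&0&0&1&1&1&(3,4,5)\\
17&(2,3,5,7)&0&1&1&1&2&(2,3,5)\\
19&(3,4,5,7)&0&0&1&1&1&(3,4,5)\\
\hline
\end{array}
\]
We have added the last column, which is explained in~\ref{setup}.

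\subsection{Ruled threefolds}\label{ruled}
The variety $X$ is rationally connected \cite{Zha06}, so every curve or
surface dominated by $X$ is rational. Hence $X$ is rational as soon as it is
\emph{ruled}, that is, birational to a product $Y\times\PP^1$. The group
$\Aut(X)$ is linear algebraic because $-K_X$ is ample. A variety with a
faithful action of a linear algebraic group of positive dimension is ruled
\cite{Mat63}. Thus $X$ is rational if $\dim\Aut(X)>0$.

\section{Torsion in the divisor class group}\label{sect:torsion}
Theorem~\ref{theorem:list} leaves open the possibility $q=8\neq\qW(X)$. In
\cite{Pro22} it is excluded by computer. Here is a direct argument.

\begin{lemma}\label{lemma:torsion}
If $q=8$, then $\Cl(X)$ has no element of order $2$.
\end{lemma}

\begin{proof}
Let $T$ be such an element. In this proof $Q$ runs over the points of $\B$
with $i_Q(T)\ne0$. For these, $r_Q=2m_Q$ and $i_Q(T)=m_Q$. By
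\eqref{eq:vanishing} and Serre duality, $\chi(T)=\chi(T+K_X)=0$. So
\eqref{eq:diff} gives $\sum m_Q=8$, as in \cite[Proposition~2.9]{Pro10}.

Put $l_Q:=i_Q(A)$. By \eqref{eq:RR},
\begin{gather*}
\delta(n):=\chi(nA)-\chi(nA+T)=\sum_Q\delta_Q(n),\\
\text{where}\quad\delta_Q(n):=c_Q(nl_Q)-c_Q(nl_Q+m_Q).
\end{gather*}
The integer sequence $\delta$ has $\delta(-7)=\dots=\delta(-1)=0$ and
$\delta(0)=1$. Therefore it satisfies no linear recurrence with constant
coefficients of order less than $8$. On the other hand, its summands satisfy
the recurrences
\[
\delta_Q(n+m_Q)=\epsilon_Q\,\delta_Q(n),\qquad\epsilon_Q:=(-1)^{l_Q},
\]
whose orders add up to $8$. It follows that no $\delta_Q$ satisfies a shorter
recurrence, and that the polynomials $t^{m_Q}-\epsilon_Q$ are pairwise
coprime. This holds for every choice of $A$.

Suppose that some $m_Q$ is even. The torsion class $K_X+8A$ has odd $i_Q$.
Adding it to $A$ if necessary, we make $l_Q$ even. Then
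$\delta_Q(n+m_Q/2)=(-1)^{l_Q/2}\delta_Q(n)$ is a shorter recurrence. Hence all
$m_Q$ are odd, and $\epsilon_Q$ is a root of $t^{m_Q}-\epsilon_Q$. So there
are exactly two points $Q$, $Q'$, and $\epsilon_{Q'}=-\epsilon_Q$. This gives
\[
2\delta_Q(0)=\delta(0)+\epsilon_Q\,\delta(m_Qm_{Q'})\in\ZZ.
\]
We may assume that $m_Q\le m_{Q'}$. Then $m_Q=1$ or $3$, so $r_Q=2$ or $6$ and
$\beta\equiv\pm1$. But then $\delta_Q(0)=-c_Q(m_Q)$ equals $1/8$ or $3/8$, a
contradiction.
\end{proof}

\begin{corollary}\label{cor:Cl}
If $q\ge8$, then $\Cl(X)=\ZZ\cdot A$ and $-K_X\sim qA$.
\end{corollary}

\begin{proof}
If $q=8$, the torsion class $K_X+8A$ has odd order, so it is divisible by $8$
and $\qW(X)=8$. Thus Theorem~\ref{theorem:list} shows that $\Cl(X)\simeq\ZZ$
for all $q\ge8$. The class $A$ is a generator by the maximality of $q$.
\end{proof}

\section{Main construction}\label{sect:constr}
\subsection{}\label{setup}
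From now on $\Cl(X)=\ZZ\cdot A$. Consider the graded ring
\[
R=\bigoplus_{n\ge0}R_n\subset\CC(X)[t],\qquad R_n:=H^0(X,nA)\,t^n.
\]
It is a finitely generated normal domain with fraction field $L:=\CC(X)(t)$.
Choose successively homogeneous elements
\[
x\in R\setminus\CC,\qquad y\in R\setminus\CC[x],\qquad
z\in R\setminus\CC[x,y],
\]
each of the least possible degree. Denote their degrees by $a\le b\le c$.

Neither $x$ nor $y$ is a product of elements of smaller degree. Since
$\Cl(X)=\ZZ\cdot A$, they define two distinct prime divisors on $X$. In
particular, $\xi:=x^b/y^a\in\CC(X)$ is not constant, so $x$ and $y$ are
algebraically independent. Hence $a$, $b$, $c$ are the first degrees in which
the series $\sum h_nt^n$ differs from
\[
1,\qquad\frac1{1-t^a},\qquad\frac1{(1-t^a)(1-t^b)},
\]
respectively. This gives the last column of the table in
Section~\ref{sect:prel}.

For the rest of this section we assume that $\gcd(a,b)=1$. Fix a Laurent
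monomial $\eta$ in $x,y$ of degree $1$. Then $\CC(x,y)=\CC(\xi,\eta)$ and
$L=\CC(X)(\eta)$.

\begin{lemma}\label{lemma:independent}
The elements $x,y,z$ are algebraically independent.
\end{lemma}

\begin{proof}
By~\ref{ruled}, the algebraic closure of $\CC(\xi)$ in $\CC(X)$ has the form
$\CC(f/g)$, where $f,g\in R_m$ span a pencil without fixed components. Let $k$
be the degree of $\xi$ as a rational function of $f/g$. The zero and polar
divisors of $\xi$ are sums of $k$ members of the pencil, so $km=ab$. These
members are multiples of the prime divisors $\{x=0\}$ and $\{y=0\}$,
respectively, so $a$ and $b$ both divide $m$. Thus $k=1$, and $\CC(\xi)$ is
algebraically closed in $\CC(X)$.

Suppose that $z$ is algebraic over $\CC(\xi,\eta)$. Since $\eta$ is
transcendental over $\CC(X)$, the function $z/\eta^c\in\CC(X)$ is algebraic
over $\CC(\xi)$, and so lies in $\CC(\xi)$. Up to a constant factor we get
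\[
z=x^iy^j\prod_l(x^b-\gamma_ly^a)^{n_l}
\]
with distinct $\gamma_l\in\CC^*$ and integer exponents. No two of the factors
vanish on a common divisor, so all the exponents are non-negative. This
contradicts $z\notin\CC[x,y]$.
\end{proof}

\subsection{The derivation}\label{derivation}
Take a rational $3$-form $\omega$ on $X$ with $\dv(\omega)=-qA$, and put
$\Omega:=t^{q-1}\omega\wedge dt$. Define a derivation $\partial$ of $L$ by
\[
dx\wedge dy\wedge dz\wedge df=(\partial f)\,\Omega .
\]
It annihilates $x,y,z$, and it is non-zero by Lemma~\ref{lemma:independent}.
We claim that
\begin{equation}\label{eq:degree}
\partial R_n\subset R_{n+e},\qquad\text{where}\quad e:=a+b+c-q
\end{equation}
and $R_m=0$ for $m<0$.

Near a smooth point of $X$, choose local coordinates $u_1,u_2,u_3$, write
$A=\dv(g)$, and put $s:=t/g$. Local sections of $nA$ then correspond to
expressions $\varphi s^n$ with $\varphi$ regular. Moreover,
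$g^q\omega=\varepsilon\,du_1\wedge du_2\wedge du_3$ for a unit $\varepsilon$,
and $\Omega=s^{q-1}g^q\omega\wedge ds$. Therefore
\begin{equation}\label{eq:local}
\partial f=\varepsilon^{-1}s^{1-q}\,
\det\frac{\partial(x,y,z,f)}{\partial(u_1,u_2,u_3,s)}.
\end{equation}
For $f\in R_n$ this is a regular function times $s^{n+e}$. So $\partial f$ is
a section of $(n+e)A$ over the smooth locus. As $X$ is normal,
\eqref{eq:degree} follows.

We call $\partial$ \emph{locally nilpotent} if every element of $R$ is
annihilated by some power of $\partial$.

\begin{proposition}\label{prop:criterion}
Suppose that $\Cl(X)=\ZZ\cdot A$ and $\gcd(a,b)=1$. If $a+b+c\le q$, or if
$\partial$ is locally nilpotent, then $X$ is rational.
\end{proposition}

\begin{proof}
The derivation $\partial_0:=\eta^{-e}\partial$ preserves $\CC(X)$. It is
non-zero on $\CC(X)$, because $L=\CC(X)(\eta)$ and $\partial\eta=0$.

If $e=0$, then $\partial$ preserves the finite-dimensional spaces $R_n$. The
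automorphisms $\exp(\tau\partial)$, $\tau\in\CC$, of $R$ induce a non-trivial
one-parameter subgroup of $\Aut(X)$. So $X$ is rational by~\ref{ruled}.

If $e<0$, then $\partial$ is locally nilpotent by \eqref{eq:degree}. It
remains to treat a locally nilpotent $\partial$. Choose a homogeneous $f\in R$
with $\partial f\ne0$ and $\partial^2f=0$. The function
$\theta:=\eta^ef/\partial f\in\CC(X)$ satisfies $\partial_0\theta=1$, so it is
transcendental over the field
$F:=\{\varphi\in\CC(X)\mid\partial_0\varphi=0\}$. By induction on $k$, every
function annihilated by $\partial_0^k$ lies in $F[\theta]$. This applies to
the functions $p/\eta^n$ with $p\in R_n$, and they generate $\CC(X)$. Hence
$\CC(X)=F(\theta)$, and $X$ is rational by~\ref{ruled}.
\end{proof}

\section{$\QQ$-Fano threefolds of Fano index at least $9$}\label{sect:9}
\begin{proposition}\label{prop:9}
If $q\ge9$, then $X$ is rational.
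\end{proposition}

\begin{proof}
Every row of the table in Theorem~\ref{theorem:list} has $\gcd(a,b)=1$ and
$a+b+c\le q$. Apply Proposition~\ref{prop:criterion}.
\end{proof}

\section{$\QQ$-Fano threefolds of Fano index $8$}\label{sect:8}
\begin{proposition}\label{prop:8}
If $q=8$, then $X$ is rational.
\end{proposition}

By Corollary~\ref{cor:Cl} we are in the setting of~\ref{setup}, with
$-K_X\sim8A$. In view of Proposition~\ref{prop:criterion}, it is enough to
prove the two lemmas below. The first can also be read off from the Hilbert
series computed in \cite{BS07}. We deduce it by hand from
Theorem~\ref{theorem:list}(i).

\begin{lemma}\label{lemma:8}
If $q=8$, then either $\gcd(a,b)=1$ and $a+b+c\le8$, or
\begin{equation}\label{eq:exception}
(a,b,c)=(2,3,4),\qquad\B=(3,5,11),\qquad A^3=4/165.
\end{equation}
\end{lemma}

\begin{proof}
All indices $r$ in $\B$ are odd. Let $N$ be their least common multiple and
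put $d:=8A^3$. Since $NA^3\in\ZZ$ \cite[Lemma~1.2]{Suz04}, we have $8\mid Nd$.
For $Q\in\B$, define $k=k_Q$ by $k\equiv\pm\beta\,i_Q(A)\bmod r$ and
$0<k<r/2$. It is prime to $r$, because $8i_Q(A)\equiv-1$. By \eqref{eq:diff}
and \eqref{eq:vanishing},
\[
h_n=2+\frac{n^2d}{2}-\sum\frac{\overline{nk}\,(r-\overline{nk})}{2r},
\qquad 0<n<8.
\]
We solve the first of these equations for $d$ and substitute in the next three
(cf.\ the basket computations in \cite{CC08}):
\begin{align*}
d&=2h_1-4+\textstyle\sum k(r-k)/r,\\
h_2&=4h_1-6+\textstyle\sum k,\\
h_3&=9h_1-16+\textstyle\sum\min(3k,r),\\
h_4&=16h_1-30+\textstyle\sum\min(6k,r+2k).
\end{align*}

\smallskip\noindent\textbf{Case $h_1\ge2$.}
Here $a=b=1$ and $h_3\ge5$, so $c\le3$.

\smallskip\noindent\textbf{Case $h_1=1$.}
Here $a=1$ and $h_2\ge1$. If $h_2\ge3$, then $b=c=2$.

If $h_2=2$, then $\sum k=4$. Either $\B=(11)$, or $\B$ has at least two
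points. Since $\min(3k,r)\ge2k+1$, we get $h_3\ge3$ in both cases. So
$(a,b,c)=(1,2,3)$.

If $h_2=1$, then $\sum k=3$ and $d=1-\sum k^2/r$. As $r^2\equiv1\bmod8$, the
condition $8\mid Nd$ reads $\sum k^2r\equiv1\bmod8$. This fails for $(11)$,
$(3,3,5)$ and $(3,5,11)$. So $\B$ has two points, with $k=1$ and $k=2$, and
the first has index $r\equiv5\bmod8$. Its index is then $5$ or $13$, and the
second point has index $7$. We get $h_3=2$, $h_4=3$, and $(a,b,c)=(1,3,4)$.

\smallskip\noindent\textbf{Case $h_1=0$.}
Now $d=\sum k(r-k)/r-4>0$, which forces $\sum r>16$. Four baskets remain. We
list them with the number $NA\cdot c_2$ given by \eqref{eq:c2}, and with all
the positive values that $Nd$ takes as the $k_Q$ vary.
\[
\begin{array}{|l|c|c|l|}
\hline
\B&N&NA\cdot c_2&Nd\\
\hline
(7,11)&77&60&12,\ 20,\ 34\\
(7,13)&91&48&2,\ 8,\ 18,\ 44,\ 46,\ 60,\ 72,\ 86\\
(3,3,5,9)&45&28&4,\ 16,\ 34\\
(3,5,11)&165&116&2,\ 8,\ 32,\ 68,\ 98\\
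\hline
\end{array}
\]
For the Cartier divisor $NA$, formula \eqref{eq:RR} becomes
\[
12\bigl(\chi(NA)-1\bigr)=2(N+4)(N+8)\,NA^3+NA\cdot c_2.
\]
Reducing modulo $4$ shows that $NA^3$ is even, that is, $16\mid Nd$. This
leaves two possibilities. The first is $\B=(3,3,5,9)$ with $k=(1,1,1,4)$,
where $(h_2,h_3)=(1,2)$ and $(a,b,c)=(2,3,3)$. The second is $\B=(3,5,11)$
with $k=(1,1,5)$, where $d=32/165$ and $(h_2,h_3,h_4)=(1,1,2)$. This is
\eqref{eq:exception}.
\end{proof}

\begin{lemma}\label{lemma:exception}
In the case \eqref{eq:exception} the derivation $\partial$ is locally
nilpotent.
\end{lemma}

\begin{proof}
Here $e=1$, $R_1=0$ and $R_2=\CC x$. Suppose that some homogeneous $f\in R$
has $\partial^nf\ne0$ for all $n$. Extend $\partial$ to an algebraic closure
$\bar L$ of $L$. The extension is unique, and it is linear over the algebraic
closure $\Bbbk\subset\bar L$ of $\CC(x,y,z)$.

\smallskip\noindent\textbf{Step 1: $\partial$ has a non-zero eigenvalue.}
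The number of expressions $x^iy^jz^k\,\partial^lf$ of degree $n$ is asymptotic
to $\frac1{24}\cdot\frac{n^3}6$, while $h_n$ is asymptotic to
$\frac4{165}\cdot\frac{n^3}6$. Since $\frac4{165}<\frac1{24}$, the elements
$\partial^lf$ are linearly dependent over $\CC[x,y,z]$. Their $\Bbbk$-span is
therefore finite-dimensional, and $\partial$ is not nilpotent on it. So there
is a finite sum
\[
w=\sum_j\gamma_j\,\partial^jf\ne0,\quad\gamma_j\in\Bbbk,
\qquad\text{with}\quad\partial w=\lambda w,\quad\lambda\in\Bbbk^*.
\]

\smallskip\noindent\textbf{Step 2: $\lambda^2\in L$.}
Any $\sigma\in\Gal(\bar L/L)$ commutes with $\partial$. Hence $w^i\sigma(w)^j$
is an eigenvector with eigenvalue $i\lambda+j\sigma(\lambda)$. These monomials
are linearly dependent over $\Bbbk$, because $\bar L$ has transcendence degree
one over $\Bbbk$. So two of the eigenvalues coincide, and
$\sigma(\lambda)/\lambda\in\QQ$. Some power of $\sigma$ fixes $\lambda$, so
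this ratio is $\pm1$. Thus $\lambda^2$ is fixed by every $\sigma$.

\smallskip\noindent\textbf{Step 3: $\lambda^2\in\CC+\CC x$.}
Let $\nu$ be a discrete valuation of $L$. Extend it to $\bar L$ and let
$n\to\infty$ in the identity $\lambda^nw=\sum\gamma_j\,\partial^{n+j}f$. For
any real $\kappa$ we obtain
\begin{equation}\label{eq:growth}
\nu(\partial^nf)\ge\kappa n-\mathrm{const}\ \text{ for all $n$}
\quad\Longrightarrow\quad\nu(\lambda^2)\ge2\kappa.
\end{equation}
Taking the valuations of the height one primes of the normal ring $R$, with
$\kappa=0$, we get $\lambda^2\in R$. Taking $\nu=-\deg_t$ and $\kappa=-1$, we
get $\lambda^2\in R_0+R_1+R_2=\CC+\CC x$.

\smallskip\noindent\textbf{Step 4: the point of index $11$.}
The basket contains exactly one point of index $11$, so $X$ has a cyclic
quotient singularity $\CC^3/\mumu_{11}$ \cite[\S6]{Rei87}. On its smooth
cover, choose semi-invariant coordinates $u_1,u_2,u_3$ with
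$\wt u_1+\wt u_2\equiv0\bmod11$, and a semi-invariant equation $g$ of the
pull-back of $A$. The cover is \'etale outside the origin. Hence, as
in~\ref{derivation}, the form $g^8\omega$ is a unit times
$du_1\wedge du_2\wedge du_3$, and \eqref{eq:local} holds on the cover. In
particular $8\wt g\equiv\wt u_3\not\equiv0$. We normalize the weights so that
$\wt g\equiv1$. The coordinates then have weights $(\alpha,-\alpha,8)$ for
some $\alpha$, and an element of $R_n$ has the form $\varphi s^n$ with
$\varphi$ regular of weight $n$.

Let $v$ be the valuation of $L$ given by the order of vanishing along
$u_1=u_2=u_3=0$, so that $v(\varphi s^n)=\operatorname{mult}_0\varphi$. The
weights $2,3,4$ are non-zero, so $v(x),v(y),v(z)\ge1$. The residues $3$ and
$4$ cannot both occur among $\alpha,-\alpha,8$, so $v(y)+v(z)\ge3$. Each term
of the determinant in \eqref{eq:local} involves three differentiations with
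respect to the $u_i$. Therefore, for every $p\in R$,
\[
v(\partial p)\ge v(x)+v(y)+v(z)+v(p)-3\ge v(p)+v(x).
\]
Now \eqref{eq:growth} gives $v(\lambda^2)\ge2v(x)$. But on the non-zero
elements of $\CC+\CC x$ the valuation $v$ takes only the values $0$ and
$v(x)$. This contradicts Step~3.
\end{proof}

This proves Proposition~\ref{prop:8}, which together with
Proposition~\ref{prop:9} gives Theorem~\ref{theorem:main}.

\begin{remark}
A non-zero eigenvalue does occur in index $7$. A general
$X_{14}\subset\PP(2,3,4,5,7)$ can be written as
\[
x_7^2+x_4x_5^2+x_5\,\phi_9(x_2,x_3,x_4)+\phi_{14}(x_2,x_3,x_4)=0,
\]
where subscripts denote degrees. Here $(x,y,z)=(x_2,x_3,x_4)$ and $e=2$. After
rescaling $\omega$ we have $\partial x_5=2x_7$ and
$\partial x_7=-2x_4x_5-\phi_9$. Thus $\partial^2x_7=-4x_4x_7$, and
$\lambda^2=-4x_4$.
\end{remark}

\end{document}
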